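\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
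\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ux}{\underline{x}}

\begin{document}
\title[Relations of a system of parameters]{On the relations satisfied by a system of parameters in local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that no algorithm decides whether a given finite set of polynomial relations can be satisfied by a system of parameters of a Noetherian local ring. This holds in every dimension $d\ge 3$, and in every dimension $d\ge 2$ for rings containing $\QQ$. Hence the monomial theorem of Hochster and Andr\'e cannot be completed to an effective list of all forbidden relations. It also follows that Hilbert's tenth problem is undecidable for the absolute integral closure of $\mathbb{C}[X_1,X_2]$. We then consider limit closures. A single exponent computes the limit closure of every system of parameters of a given module. In contrast, in every characteristic there is a domain with two elements $x,y$ for which the ideals $(x^n,y^n)^{\lim}$ cannot be computed.
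\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\fm)$ be a Noetherian local ring of dimension $d$ and $\ux=x_1,\ldots,x_d$ a system of parameters. These elements behave in many ways like variables, and much of local algebra consists in finding out which equations they can satisfy. The best known restriction is the monomial theorem, proved by Hochster \cite{Ho73} for rings containing a field and by Andr\'e \cite{An} in general. It says that the equation
\begin{equation}\label{monomial}
(X_1\cdots X_d)^n=Y_1X_1^{n+1}+\cdots+Y_dX_d^{n+1}
\end{equation}
has no solution in which the $X_i$ form a system of parameters. In terms of the {\it limit closure}
$$(\ux)^{\lim}=\bigcup_{n>0}\big((x_1^{n+1},\ldots,x_d^{n+1}):(x_1\cdots x_d)^n\big),$$
it says that $1\notin(\ux)^{\lim}$. Cuong and Quy \cite{CQ} studied this ideal as a step towards understanding the relations of a system of parameters. They used it to recognize systems of parameters, described it in dimension two, and stressed that it is hard to compute.

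We consider the general question behind the monomial theorem. A {\it system of relations in $d$ parameters} is a finite set $\Sigma\subseteq\ZZ[X_1,\ldots,X_d,Y_1,\ldots,Y_m]$, where $m$ is arbitrary. A {\it parameter solution} of $\Sigma$ is a common zero $(\ux,\underline y)$ of $\Sigma$ in some Noetherian local ring of dimension $d$ such that $\ux$ is a system of parameters.

\begin{problem}\label{problem}
Which systems of relations have a parameter solution?
\end{problem}

This is the setting of Hochster's equational method (see \cite{Ho75} and \cite[Section 8.4]{BH}), in which several of the homological conjectures become assertions that certain systems have no parameter solution. Problem \ref{problem} also amounts to asking whether the ideal $(X_1,\ldots,X_d)$ of $\ZZ[\underline X,\underline Y]/(\Sigma)$ has superheight $d$ (cf. \cite{Ko,Br02}).

For $d=1$ the relations (\ref{monomial}) are the only obstruction, and the problem is decidable (Proposition \ref{dimone}). Our main result shows that in higher dimension it encodes every recursively enumerable set. If the polynomials of $\Sigma$ contain an extra variable $A$, we write $\Sigma_a$ for the system obtained by putting $A=a$.

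\begin{theorem}\label{thmA}
Let $\cS\subseteq\NN$ be a recursively enumerable set. There is a finite set $\Sigma\subseteq\ZZ[A,X_1,X_2,Y_1,\ldots,Y_m]$ such that the following hold for every $a\in\NN$ and every prime number $p$.
\begin{enumerate}[{\rm (i)}]
\item $\Sigma_a$ has a parameter solution in a two-dimensional local ring containing $\QQ$ if and only if $a\in\cS$.
\item $\Sigma_a\cup\{X_3-p\}$ has a parameter solution in a three-dimensional local ring if and only if $a\in\cS$.
\item $\Sigma_a$ has a parameter solution in a two-dimensional local ring of characteristic $p$.
\end{enumerate}
\end{theorem}

Hochster's finiteness theorem turns a parameter solution in equal characteristic zero into one in positive characteristic, and this is the usual way of excluding a system. By (iii), it excludes none of the systems $\Sigma_a$. In fact no effective method can exclude all the systems that have no solution. To state this, we say that $\Sigma$ {\it implies} $\Sigma'$ if $\Sigma'$ has a zero in $\ZZ[\underline X,\underline Y]/(\Sigma)$ whose first $d$ coordinates are $X_1,\ldots,X_d$.

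\begin{corollary}\label{corB}
\begin{enumerate}[{\rm (i)}]
\item For each $d\ge3$, no algorithm decides whether a system of relations in $d$ parameters has a parameter solution. The same is true if only rings of mixed characteristic $(0,p)$ are allowed, for any fixed $p$.
\item For each $d\ge2$, no algorithm decides whether such a system has a parameter solution in a ring containing $\QQ$.
\item Let $d\ge3$, and let $\mathcal F$ be a recursively enumerable family of systems without parameter solutions. Then there is a system without parameter solutions which implies no member of $\mathcal F$.
\end{enumerate}
\end{corollary}

Rumely \cite{Ru} proved that solvability of polynomial equations in the ring of all algebraic integers is decidable. As another application we show that the analogue for a polynomial ring in two variables is false. For a domain $B$, let $B^+$ be its integral closure in an algebraic closure of its fraction field.

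\begin{corollary}\label{corC}
Let $k$ be a field of characteristic zero. No algorithm decides whether a finite system of polynomial equations with coefficients in $\ZZ[X_1,X_2]$ has a solution in $k[X_1,X_2]^+$.
\end{corollary}

We next ask whether the limit closure itself can be computed. The answer for systems of parameters is very different from the answer for arbitrary sequences.

\begin{theorem}\label{thmD}
\begin{enumerate}[{\rm (i)}]
\item Let $M$ be a finitely generated module of dimension $d\ge1$ over a Noetherian local ring. There is an integer $s$ such that
$$(\ux)^{\lim}_M=(x_1^{s+1},\ldots,x_d^{s+1})M:_M(x_1\cdots x_d)^s$$
for every system of parameters $\ux$ of $M$.
\item Let $k_0$ be $\QQ$ or $\FF_p$. There are a positively graded domain $T$, finitely generated over $k_0$, and homogeneous elements $x,y\in T$ with the following property. No algorithm decides, given $n\ge1$ and $z\in T$, whether $z\in(x^n,y^n)^{\lim}$. The same holds in the localization of $T$ at its homogeneous maximal ideal.
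\end{enumerate}
\end{theorem}

Part (i) is a short consequence of Huneke's uniform Artin--Rees theorem \cite{Hu}. In part (ii), the exponent needed to reach $(x^n,y^n)^{\lim}$ is bounded by no computable function of $n$. Aberbach and Polstra \cite{AP} asked when such exponents, their local cohomology bounds, are finite. Part (ii) also contrasts with Walther's algorithms \cite{Wa} for local cohomology of polynomial rings in characteristic zero. A different failure of finiteness for local cohomology of singular rings was found recently by Bhatt and Ma \cite{BM}.

The proofs use several earlier ideas. The link between superheight, finite extensions and complete curves in affine torsors was developed by Brenner \cite{Br02,Br03}. Our additive torsors are modelled on Serre's example of an affine bundle over an elliptic curve (see \cite[Chapter VI]{Ha}). Representing integers by endomorphisms of an elliptic curve goes back to Denef \cite{De}.

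The difficulty particular to Problem \ref{problem} is that parameter solutions persist in finite extensions. For this reason endomorphisms define only the rational numbers. We recover the integers by imposing a second condition, which involves the Mordell--Weil group. The sources of undecidability are the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Da} and, for Theorem \ref{thmD}, a theorem of Mihailova \cite{Mi}. We do not treat Problem \ref{problem} for rings of a fixed prime characteristic, or for $d=2$ with no restriction on the characteristic.

The paper is organized as follows. Section 2 contains some reductions and the case of one parameter. In Section 3 we construct a family of quasi-projective schemes whose complete curves correspond to integer solutions of a given equation. In Section 4 we convert this family into a system of relations and prove Theorem \ref{thmA} and its corollaries. The two parts of Theorem \ref{thmD} are proved in Sections 5 and 6.

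Throughout, rings are commutative and local rings are Noetherian. For a sequence $\ux=x_1,\ldots,x_r$ we write $\ux^{[n]}$ for $x_1^n,\ldots,x_r^n$. Our general reference for commutative algebra is \cite{BH}.

\section{Basic properties}

\begin{definition}
The {\it limit closure} of a sequence $\ux=x_1,\ldots,x_r$ in a module $M$ is
$$(\ux)^{\lim}_M=\bigcup_{n>0}\big((\ux^{[n+1]})M:_M(x_1\cdots x_r)^n\big).$$
We omit the subscript when $M$ is the ring.
\end{definition}

\begin{remark}\label{limrem}
\begin{enumerate}[{(i)}]
\item The module $(\ux)_M^{\lim}/(\ux)M$ is the kernel of the canonical map from $M/(\ux)M$ to $H^r_{(\ux)}(M)=\varinjlim M/(\ux^{[n]})M$.
\item Let $x,y$ be nonzero elements of a domain $T$. Clearing denominators shows that $z\in(x^n,y^n)^{\lim}$ if and only if $z/(xy)^n\in T_x+T_y$.
\end{enumerate}
\end{remark}

A parameter solution in $R$ gives one in every local $R$-algebra in which $\ux$ remains a system of parameters. We use this through the following lemma.

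\begin{lemma}\label{reduce}
Let $\ux=x_1,\ldots,x_d$ be a system of parameters of a local ring $R$, with $d\ge2$.
\begin{enumerate}[{\rm (i)}]
\item There is an $R$-algebra $R'$ which is a complete normal local domain with system of parameters $\ux$.
\item There is a local $R$-algebra $R''$ in which $x_1,x_2$ is a system of parameters and $x_3,\ldots,x_d$ are units.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose a prime $\mathfrak P$ of $\widehat R$ with $\dim\widehat R/\mathfrak P=d$. Let $R'$ be the normalization of $\widehat R/\mathfrak P$, which is local and finite over $\widehat R/\mathfrak P$.

(ii) Choose a prime $\fq\supseteq(x_1,x_2)$ of $R'$ with $\dim R'/\fq=d-2$. It is minimal over $(x_1,x_2)$, and it has height two because $R'$ is a catenary local domain. The elements $x_3,\ldots,x_d$ form a system of parameters of $R'/\fq$, so none of them lies in $\fq$. Take $R''=R'_\fq$.
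\end{proof}

\begin{proposition}\label{dimone}
Let $\Sigma$ be a system of relations in one parameter, and let $x$ be the image of $X_1$ in $T=\ZZ[X_1,\underline Y]/(\Sigma)$. Then $\Sigma$ has a parameter solution if and only if $1\notin(x)^{\lim}$ in $T$. The same holds for solutions in rings containing $\QQ$, with $T\otimes\QQ$ in place of $T$. Both conditions are decidable.
\end{proposition}

\begin{proof}
We have $(x)^{\lim}=(x)+H^0_{(x)}(T)$, and this ideal can be computed with Gr\"obner bases. Suppose that it contains $1$. Then $x^n\in(x^{n+1})$ for some $n$, so $x$ is nilpotent in every local $T$-algebra in which it is not a unit. Hence there is no parameter solution. Otherwise $x$ is a nonzerodivisor and a nonunit in $T/H^0_{(x)}(T)$. Localizing this ring at a minimal prime of $(x)$ gives a parameter solution. The argument for $T\otimes\QQ$ is the same.
\end{proof}

\section{Complete curves in a family of torsors}

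Throughout this section and the next, $\cS\subseteq\NN$ is a recursively enumerable set. By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Da}, there is a polynomial $\Phi\in\ZZ[A,N_1,\ldots,N_r]$, with $r\ge1$, such that for $a\in\NN$ we have
\begin{equation}\label{DPRM}
a\in\cS\iff\Phi(a,n_1,\ldots,n_r)=0\ \text{ for some }n_1,\ldots,n_r\in\ZZ.
\end{equation}
Multiplying $\Phi$ by $(2N_1-1)(3N_1-1)$ creates no new integer zeros. So we may assume that $\Phi(a,\underline N)$ has a zero in every field, for every $a$.

Let $\Delta$ be $37$ or $43$, and put $\Lambda=\ZZ[1/\Delta]$. Let $E\subseteq\PP^2_\Lambda$ be the elliptic curve over $\Lambda$ given by
$$y^2+y=x^3-x\quad(\Delta=37),\qquad y^2+y=x^3+x^2\quad(\Delta=43).$$
We use two curves only in order to have good reduction at any given prime.

\begin{remark}\label{facts}
We need the following facts.
\begin{enumerate}[{(i)}]
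\item The group $E(\QQ)$ is infinite cyclic, generated by $P=(0,0)$. See the curves 37A1 and 43A1 in \cite{Cr}.
\item The $j$-invariant is $2^{12}3^3/37$ or $-2^{12}/43$, which is not an integer. Hence $\End(E_k)=\ZZ$ for every algebraically closed field $k$ of characteristic zero \cite[Theorem II.6.1]{Si}.
\item The $\Lambda$-module $H^1(E,\cO_E)$ is free of rank one, and its formation commutes with base change. We fix a basis $\eta$. Then $[n]^*\eta=n\eta$ for all $n\in\ZZ$.
\item For a section $b$ of $E$ over a $\Lambda$-scheme, put $M_b=\cO([b]-[0])$. Over a field, $b\mapsto M_b$ identifies $E$ with $\Pic^0(E)$, and $[n]^*M_b\cong M_{nb}$.
\end{enumerate}
\end{remark}

Let $V$ be the affine $\Lambda$-scheme with coordinates $A$ and
$$N_j,\ \alpha_j,\ \beta_j,\ \gamma_j,\ \alpha'_j,\ \beta'_j,\ \gamma'_j\qquad(1\le j\le r),$$
defined by the following equations:
\begin{enumerate}[{(a)}]
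\item $\Phi(A,N_1,\ldots,N_r)=0$;
\item $(\alpha_j,\beta_j,\gamma_j)$ satisfies the homogeneous equation of $E$, for each $j$;
\item $\alpha_j\alpha'_j+\beta_j\beta'_j+\gamma_j\gamma'_j=1$, for each $j$.
\end{enumerate}
Thus $b_j=(\alpha_j:\beta_j:\gamma_j)$ is a section of $E$ over $V$. We list the $4r$ functions $N_j,\alpha_j,\beta_j,\gamma_j$ as $q_1,\ldots,q_{4r}$, in such a way that $q_j=N_j$ for $j\le r$.

Let $\cE$ be the product over $V$ of $4r+1$ copies of $E_V$, with projections $\pi_0,\ldots,\pi_{4r}$. On $\cE$ we consider the classes and line bundles
\begin{align*}
\xi_i&=\pi_i^*\eta-q_i\,\pi_0^*\eta\in H^1(\cE,\cO_\cE)&&(1\le i\le4r),\\
\cL_j&=\pi_j^*M_P\otimes\pi_0^*M_{b_j}^{-1}&&(1\le j\le r).
\end{align*}
Each $\xi_i$ defines a $\mathbb G_a$-torsor over $\cE$, and each $\cL_j$ defines a $\mathbb G_m$-torsor.

\begin{definition}
We denote by $U\to\cE$ the fibre product over $\cE$ of these $5r$ torsors.
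\end{definition}

A morphism $\phi:Z\to\cE$ lifts to $U$ if and only if
\begin{equation}\label{lift}
\phi^*\xi_i=0\ \text{ for all }i\qquad\text{and}\qquad\phi^*\cL_j\cong\cO_Z\ \text{ for all }j.
\end{equation}
The morphism $U\to\cE$ is affine and of finite type, so $U$ is quasi-projective over $V$. For a point $v$ of $V$ with values in a ring, $U_v$ denotes the corresponding base change of $U$.

The following is the main result of this section. The classes $\xi_i$ force the values of the $q_i$ to be rational. The line bundles $\cL_j$ then force the values of the $N_j$ to be integers.

\begin{proposition}\label{integral}
Let $k$ be an algebraically closed field of characteristic zero, and let $v\in V(k)$. Suppose that there is a nonconstant morphism from a smooth connected projective curve $C$ over $k$ to $U_v$. Then $N_j(v)\in\ZZ$ for all $j$.
\end{proposition}

\begin{proof}
Let $\phi_0,\ldots,\phi_{4r}:C\to E_k$ be the induced morphisms. Since $U\to\cE$ is affine, at least one of them is nonconstant.

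A morphism $\phi:C\to E_k$ induces a homomorphism of abelian varieties
$$\phi^*:E_k=\Pic^0(E_k)\longrightarrow\Pic^0(C).$$
Its tangent map at the origin is the pull-back $H^1(E_k,\cO)\to H^1(C,\cO)$. If $\phi$ is nonconstant, then the norm homomorphism $\phi_*:\Pic^0(C)\to E_k$ satisfies $\phi_*\phi^*=[\deg\phi]$. As $k$ has characteristic zero, it follows that $\phi^*\eta\ne0$ if and only if $\phi$ is nonconstant.

The conditions (\ref{lift}) say that
\begin{align}
\phi_i^*\eta&=q_i(v)\,\phi_0^*\eta&&(1\le i\le4r),\label{add}\\
\phi_j^*(P)&=\phi_0^*(b_j(v))\ \text{ in }\Pic^0(C)&&(1\le j\le r).\label{mult}
\end{align}
If $\phi_0$ were constant, then all $\phi_i$ would be constant by (\ref{add}). So $\phi_0$ has degree $e>0$. By Remark \ref{facts} (ii) we have $\phi_{0*}\phi_i^*=[m_i]$ for some integer $m_i$. Applying the tangent map of $\phi_{0*}$ to (\ref{add}) gives
$$m_i=e\,q_i(v).$$
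Hence every $q_i(v)$ is rational. In particular $b_j(v)$ has rational coordinates, so $b_j(v)=t_jP$ for some $t_j\in\ZZ$ by Remark \ref{facts} (i).

Applying $\phi_{0*}$ to (\ref{mult}) gives $m_jP=e\,b_j(v)=et_jP$. Since $P$ has infinite order, $m_j=et_j$. Therefore $N_j(v)=q_j(v)=m_j/e=t_j$ is an integer.
\end{proof}

In the other direction, the curves we need can all be taken to be copies of $E$.

\begin{proposition}\label{curves}
Let $a\in\NN$.
\begin{enumerate}[{\rm (i)}]
\item If $a\in\cS$, then there are $v\in V(\Lambda)$ with $A(v)=a$ and a $\Lambda$-morphism $E\to U_v$ which is nonconstant on every fibre.
\item If $p\ne\Delta$ is a prime, then there are $v\in V(\overline\FF_p)$ with $A(v)=a$ and a nonconstant morphism $E_{\overline\FF_p}\to U_v$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Choose integers $n_j$ with $\Phi(a,\underline n)=0$. Write each $n_jP$ in coprime integer coordinates $(\alpha_j:\beta_j:\gamma_j)$, and choose integers $\alpha_j',\beta_j',\gamma_j'$ satisfying (c). This defines a point $v\in V(\Lambda)$ at which all $q_i$ take integer values. Consider
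$$\phi=\big(\mathrm{id},[q_1(v)],\ldots,[q_{4r}(v)]\big):E\longrightarrow\cE_v.$$
We have $\phi^*\xi_i=0$ by Remark \ref{facts} (iii). The line bundle $\phi^*\cL_j=[n_j]^*M_P\otimes M_{n_jP}^{-1}$ is trivial on $E_\QQ$ by Remark \ref{facts} (iv). The scheme $E$ is regular, and its closed fibres are integral principal divisors. Hence $\phi^*\cL_j$ is trivial on $E$. By (\ref{lift}), $\phi$ lifts to $U_v$.

(ii) Choose a zero of $\Phi(a,\underline N)$ in $\overline\FF_p$, and take $b_j=(0:1:0)$ for all $j$. This gives a point $v$. For $\phi=([p],0,\ldots,0)$ we have $\phi^*\xi_i=-q_i(v)\,p\,\eta=0$, and every $\phi^*\cL_j$ is trivial. So $\phi$ lifts to $U_v$.
\end{proof}

\begin{remark}
Let $U_a$ be the complex scheme obtained from $U$ by putting $A=a$. Since $V$ is affine, every complete curve in $U_a$ lies over a single point of $V$. By the two propositions, $U_a$ contains a complete curve if and only if $a\in\cS$. So the existence of a complete curve in a quasi-projective scheme given by equations over $\QQ$ is undecidable.
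\end{remark}

\section{Systems of parameters}

We now convert $U$ into a system of relations. Write the coordinate ring of $V$ as $\ZZ[A,\underline W]/(K_1,\ldots,K_l)$, where one of the variables $\underline W$ stands for $1/\Delta$. Fix an immersion $U\subseteq\PP^N_V$, with homogeneous coordinates $\underline G=G_0,\ldots,G_N$. There are polynomials $F_1,\ldots,F_u$ and $H_1,\ldots,H_t$ in $\ZZ[A,\underline W][\underline G]$, homogeneous in $\underline G$, such that
$$U=V_+(F_1,\ldots,F_u)\setminus V_+(H_1,\ldots,H_t)$$
as subschemes of $\PP^N_V$. We may take all $H_j$ of the same degree $e\ge1$.

\begin{definition}
The system $\Sigma^\Delta$ consists of the equations
\begin{gather}
K_1=\cdots=K_l=0,\qquad F_1=\cdots=F_u=0,\label{eq1}\\
X_1=\sum_{j=1}^tB_jH_j,\qquad X_2=\sum_{j=1}^tB'_jH_j,\label{eq2}\\
G_i^{3e}=C_iX_1+C_i'X_2\qquad(0\le i\le N).\label{eq3}
\end{gather}
The auxiliary variables $\underline Y$ are $\underline W$, $\underline G$ and the new variables $B_j,B'_j,C_i,C'_i$.
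\end{definition}

We first show that the curves of Proposition \ref{curves} give parameter solutions.

\begin{lemma}\label{tosol}
Let $O$ be a $\Lambda$-algebra which is a field or a discrete valuation ring, and whose residue field is infinite. Let $v\in V(O)$ with $A(v)=a$, and let $f:E_O\to U_v$ be an $O$-morphism which is nonconstant on the closed fibre. Then $\Sigma^\Delta_a$ has a zero $(x_1,x_2,\underline y)$ in a domain $S$ which is a finite extension of the polynomial ring $O[x_1,x_2]$.

Moreover, $S$ has a localization in which $x_1,x_2$, together with a uniformizer of $O$ if $O$ is not a field, form a system of parameters.
\end{lemma}

\begin{proof}
The line bundle $L=f^*\cO(1)$ has positive degree on the closed fibre, and hence on every fibre. Put
$$S=\bigoplus_{n\ge0}H^0(E_O,L^n).$$
This is a graded domain with $S_0=O$. Give $\underline W$ the values determined by $v$, and give $G_i$ the value $g_i=f^*G_i\in S_1$. Then (\ref{eq1}) holds.

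The sections $H_j(\underline g)\in S_e$ have no common zero, because $f$ maps into $U$. Since the residue field is infinite, there are two $O$-linear combinations $x_1,x_2$ of them with no common zero on the closed fibre. By properness, $x_1$ and $x_2$ have no common zero on $E_O$. They satisfy (\ref{eq2}), and for every $n$ they give an exact Koszul complex
$$0\to L^{n-2e}\to L^{n-e}\oplus L^{n-e}\to L^n\to0.$$
For $n>2e$ we have $H^1(E_O,L^{n-2e})=0$, since the fibres have genus one. Therefore
$$S_n=x_1S_{n-e}+x_2S_{n-e}\qquad\text{for all }n>2e.$$
Taking $n=3e$, we can solve (\ref{eq3}).

The last formula also shows that $S$ is finite over $O[x_1,x_2]$. The elements $x_1,x_2$ are algebraically independent over $O$, because they are homogeneous of the same degree and $x_1/x_2$ is nonconstant on the generic fibre. Let $\mathfrak n$ be the maximal ideal of $O$. The ideal $\mathfrak n+S_+$ is the only prime of $S$ lying over $(\mathfrak n,x_1,x_2)$. So the localization of $S$ at this ideal has dimension $2+\dim O$, and it has the stated system of parameters.
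\end{proof}

An arbitrary parameter solution need not be graded. The next lemma shows that it nevertheless produces a complete curve in $U$. We use two standard results on a complete normal local domain $R$ of dimension two.
\begin{enumerate}[{(1)}]
\item Every integral scheme proper and birational over $\Spec R$ is dominated by a regular one \cite{Li78}.
\item On a regular scheme proper and birational over $\Spec R$, the intersection form on the divisors supported in the closed fibre is negative definite \cite[Lemma 14.1]{Li69}.
\end{enumerate}

\begin{lemma}\label{tocurve}
Suppose that $\Sigma^\Delta_a$ has a parameter solution in a two-dimensional local ring $R$ containing $\QQ$. Then there are an algebraically closed field $k$ of characteristic zero, a point $v\in V(k)$ with $A(v)=a$, and a nonconstant morphism from a smooth connected projective curve over $k$ to $U_v$.
\end{lemma}

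\begin{proof}
By Lemma \ref{reduce} (i), we may assume that $(R,\fm,\kappa)$ is a complete normal domain. The values of $A$ and $\underline W$ define a morphism $\Spec R\to V$. Let $g_i\in R$ be the value of $G_i$. By (\ref{eq2}) and (\ref{eq3}),
$$(x_1,x_2)\subseteq\big(H_1(\underline g),\ldots,H_t(\underline g)\big)\subseteq(\underline g)\subseteq\sqrt{(x_1,x_2)}=\fm.$$
So the two ideals in the middle are $\fm$-primary. By (\ref{eq1}), $\underline g$ therefore defines a $V$-morphism
$$f:\cY^\circ=\Spec R\setminus\{\fm\}\longrightarrow U.$$

Take the closure in $\cE\times_V\Spec R$ of the graph of the composite $\cY^\circ\to U\to\cE$, and resolve its singularities. We obtain a regular integral scheme $\cY$, proper and birational over $\Spec R$, and a morphism $\phi:\cY\to\cE$ extending this composite. The map $\cY\to\Spec R$ is an isomorphism over $\cY^\circ$, whose local rings are fields or discrete valuation rings. Let $Z_1,\ldots,Z_n$ be the prime divisors of $\cY$ contained in the closed fibre.

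\medskip
\noindent{\bf Claim.} The morphism $f$ extends to a morphism $\cY\to U$.
\medskip

Over $\cY^\circ$, the map $f$ is a section of the pull-back by $\phi$ of each torsor defining $U$. We show that each of these sections extends to $\cY$.

First consider the torsor of $\cL_j$. The section is a rational section of $\phi^*\cL_j$ whose divisor $D$ is supported on the $Z_i$. Each $Z_i$ maps into a fibre of $\cE\to V$, and $\cL_j$ is algebraically trivial on such a fibre. Hence $D\cdot Z_i=0$ for all $i$. By negative definiteness $D=0$, so the section is regular and nowhere zero on $\cY$.

Next consider a $\mathbb G_a$-torsor. Trivialize its pull-back on an open cover $\{\cY_\mu\}$ of $\cY$. The section is then given by rational functions $s_\mu$, regular on $\cY_\mu\cap\cY^\circ$, such that $s_\mu-s_\nu$ is regular on $\cY_\mu\cap\cY_\nu$. The pole divisors of the $s_\mu$ agree on overlaps. So they define an effective divisor $D$ supported on the $Z_i$, and the $s_\mu$ glue to a global section of $\cO(D)/\cO$.

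Let $Z_i$ be a component of $D$. Then $\cO\subseteq\cO(D-Z_i)$, so this global section induces a section of
$$\cO(D)/\cO(D-Z_i)=\cO(D)|_{Z_i}.$$
The induced section is nonzero, because the pole order of $s_\mu$ along $Z_i$ is exactly the coefficient of $Z_i$ in $D$. Hence $D\cdot Z_i\ge0$ for every component $Z_i$ of $D$, and so $D^2\ge0$. Again $D=0$. Thus all $s_\mu$ are regular, and the Claim is proved.

\medskip
We denote the extension by $f$ as well. The line bundle $f^*\cO(1)$ is generated by the sections $f^*G_i$. Over $\cY^\circ$ it has a trivialization under which $f^*G_i$ becomes $g_i$. Hence $f^*\cO(1)$ is isomorphic to the ideal sheaf $(\underline g)\cO_\cY$. Since $(\underline g)$ is $\fm$-primary, this ideal sheaf is $\cO(-D)$ for a nonzero effective divisor $D$ supported on the $Z_i$. As $D^2<0$, there is an $i$ with
$$\deg f^*\cO(1)|_{Z_i}=-D\cdot Z_i>0.$$
Let $k$ be an algebraic closure of $\kappa$, and let $v$ be the composite $\Spec k\to\Spec R\to V$. The normalization of an irreducible component of $Z_i\otimes_\kappa k$ is the required curve.
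\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thmA}]
Write $\Sigma^{37}$ and $\Sigma^{43}$ as sets of polynomials with the same variables $A,X_1,X_2$ and with disjoint auxiliary variables. Put
$$\Sigma=\{FF'\mid F\in\Sigma^{37},\ F'\in\Sigma^{43}\}.$$
A zero of either system extends to a zero of $\Sigma$. A zero of $\Sigma$ in a domain gives a zero of one of the two systems.

Let $p$ be a prime, and choose $\Delta\ne p$. Suppose that $a\in\cS$. Take the morphism of Proposition \ref{curves} (i) and change the base to $O=\QQ$. Lemma \ref{tosol} then gives a parameter solution as in (i). Now change the base instead to the localization $O$ of $\ZZ[\tau]$ at the prime ideal $p\ZZ[\tau]$. This is a discrete valuation ring with uniformizer $p$ and residue field $\FF_p(\tau)$. So Lemma \ref{tosol} gives a parameter solution as in (ii). For arbitrary $a$, Proposition \ref{curves} (ii) and Lemma \ref{tosol} with $O=\overline\FF_p$ prove (iii).

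Conversely, suppose that $\Sigma_a$ has a parameter solution in a two-dimensional local ring containing $\QQ$. By Lemma \ref{reduce} (i) we may assume that the ring is a domain. Then $\Sigma^\Delta_a$ has a parameter solution for one of the two values of $\Delta$. By Lemma \ref{tocurve} and Proposition \ref{integral}, $\Phi(a,\underline N)$ has an integer zero. Hence $a\in\cS$ by (\ref{DPRM}), and (i) is proved.

Finally, suppose that $\Sigma_a\cup\{X_3-p\}$ has a parameter solution in a three-dimensional local ring $R$. Since $p\in\fm$, all other prime numbers are units in $R$. In the ring $R''$ of Lemma \ref{reduce} (ii), $p=x_3$ is a unit as well. So $R''$ contains $\QQ$, and $\Sigma_a$ has a parameter solution in $R''$. By (i) we get $a\in\cS$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
Choose $\cS$ recursively enumerable but not recursive. We regard $\Sigma_a$ and $\Sigma_a\cup\{X_3-p\}$ as systems in $d$ parameters. If $a\in\cS$, the solutions given by Theorem \ref{thmA} extend to dimension $d$ by adjoining power series variables.

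Conversely, consider a parameter solution of $\Sigma_a$ in a $d$-dimensional ring containing $\QQ$, or of $\Sigma_a\cup\{X_3-p\}$ in any $d$-dimensional ring. As in the last proof, Lemma \ref{reduce} (ii) gives a parameter solution of $\Sigma_a$ in a two-dimensional ring containing $\QQ$. So $a\in\cS$. A local ring in which $p$ is part of a system of parameters has mixed characteristic $(0,p)$. This proves (i) and (ii).

For (iii), note that if one system implies another, then a finite search confirms this. So the set of $a$ for which $\Sigma_a\cup\{X_3-p\}$ implies a member of $\mathcal F$ is recursively enumerable. This set is contained in $\NN\setminus\cS$, which is not recursively enumerable. Hence the inclusion is strict, and any $a$ in the difference gives the required system.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
We regard $\Sigma_a$ as a system in the unknowns $\underline Y$ with coefficients in $\ZZ[X_1,X_2]$. If $a\in\cS$, then Lemma \ref{tosol} with $O=\QQ$ gives a solution in a domain finite over $\QQ[X_1,X_2]$. This domain embeds in $k[X_1,X_2]^+$ over $\QQ[X_1,X_2]$.

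Conversely, a solution in $k[X_1,X_2]^+$ lies in a domain finite over $k[X_1,X_2]$. Localizing at a maximal ideal containing $X_1$ and $X_2$ gives a parameter solution, so $a\in\cS$. It remains to choose $\cS$ not recursive.
\end{proof}

\section{Limit closure of a system of parameters}

We use Huneke's uniform Artin--Rees theorem \cite{Hu} in the following form. Let $N\subseteq G$ be finitely generated modules over a local ring. Then there is an integer $s$ such that $N\cap I^{s+1}G\subseteq IN$ for every ideal $I$.

\begin{proof}[Proof of Theorem \ref{thmD} (i)]
By faithful flatness we may assume that the ring $R$ is complete. We may also assume that $\Ann M=0$. By Cohen's structure theorem, $R=B/J$ for a complete Gorenstein local ring $(B,\mathfrak n)$ of dimension $d$.

Every system of parameters $\ux$ of $R$ lifts to one of $B$. Indeed, suppose that $x_1,\ldots,x_{i-1}$ have been lifted to part of a system of parameters. The minimal primes of $(x_1,\ldots,x_{i-1})B$ have dimension $d-i+1$, so none of them contains $J+(x_i)$. By prime avoidance, $x_i$ has a lift lying outside all of them. So we may work over $B$.

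Choose a presentation $G_1\xrightarrow{\alpha}G_0\to M\to0$ by finite free $B$-modules, and let $N\subseteq G_1^*$ be the image of the dual map $\alpha^*$. Choose $s$ for $N\subseteq G_1^*$ as above. It does not depend on $\ux$.

The module $H=H^d_{\mathfrak n}(B)$ is injective, and the canonical maps identify $B/(\ux^{[n]})$ with $0:_H(\ux^{[n]})$. Hence $M/(\ux^{[n]})M$ is the cokernel of
$$\Hom\big(G_1^*/(\ux^{[n]})G_1^*,\,H\big)\xrightarrow{\ \circ\,\alpha^*\ }\Hom\big(G_0^*/(\ux^{[n]})G_0^*,\,H\big).$$
The direct limit of these cokernels is the cokernel of $\Hom(G_1^*,H)\to\Hom(G_0^*,H)$.

Let $z\in(\ux)^{\lim}_M$. Represent its class in $M/(\ux)M$ by a map $\theta:G_0^*\to H$ which kills $(\ux)G_0^*$. By Remark \ref{limrem} (i), we have $\theta=\theta'\alpha^*$ for some $\theta':G_1^*\to H$. Then $\theta'$ kills $(\ux)N$, and this module contains $N\cap(\ux^{[s+1]})G_1^*$ by the choice of $s$. Since $H$ is injective, $\theta'|_N$ extends to a map $\theta'':G_1^*\to H$ which kills $(\ux^{[s+1]})G_1^*$.

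Now $\theta=\theta''\alpha^*$, so the class of $z$ maps to zero in $M/(\ux^{[s+1]})M$. This means that $(x_1\cdots x_d)^sz\in(\ux^{[s+1]})M$. The reverse inclusion is clear.
\end{proof}

\section{An example}

In this section we construct the ring of Theorem \ref{thmD} (ii). By Mihailova's theorem \cite{Mi}, the product of two free groups of rank two has a finitely generated subgroup with undecidable membership problem. Since $\mathrm{SL}_2(\ZZ)$ contains a free group of rank two, there is a subgroup
$$\Gamma=\langle\gamma_1,\ldots,\gamma_g\rangle\subseteq\mathrm{SL}_2(\ZZ)\times\mathrm{SL}_2(\ZZ)$$
with undecidable membership problem. As in \cite{BMV}, we turn this into a question about orbits.

Let $k$ be a finite extension of $k_0$ containing nonzero elements $\lambda_1,\ldots,\lambda_g$ such that the $2g$ elements $\lambda_j,\lambda_j^{-1}$ are distinct. Let $B$ be the group algebra over $k$ of the additive group $M_2(\ZZ)\times M_2(\ZZ)\cong\ZZ^8$, with basis $\{t^\mu\}$. Thus $B$ is a Laurent polynomial ring in eight variables. Let $\sigma_j$ be the automorphism $t^\mu\mapsto t^{\gamma_j\mu}$ of $B$, and put
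$$B_0=\sum_{j=1}^g(1-\sigma_j)B.$$
The vector space $B/B_0$ has a basis indexed by the orbits of $\Gamma$. Write $\mathbf 1$ for the pair of identity matrices. Then for $h\in\mathrm{SL}_2(\ZZ)\times\mathrm{SL}_2(\ZZ)$ we have
\begin{equation}\label{orbit}
t^h-t^{\mathbf 1}\in B_0\iff h\in\Gamma.
\end{equation}

Grade the polynomial rings $\widetilde S=B[u,v]$ and $B[w]$ by giving $B$ degree zero and $u,v,w$ degree one. Extend $\sigma_j$ to $B[w]$ by fixing $w$. Put
$$x=u+v,\qquad y=uv.$$
Define ring homomorphisms $\varepsilon_j,\varepsilon_j':\widetilde S\to B[w]$ by
$$\varepsilon_j(f)=f(\lambda_jw,w),\qquad\varepsilon'_j(f)=f(w,\lambda_jw).$$
Both send $x$ to $(1+\lambda_j)w$ and $y$ to $\lambda_jw^2$, and $1+\lambda_j\ne0$. With the resulting action of $k[x,y]$ on the $j$-th factor of $B[w]^g$, the map
$$\delta=(\varepsilon'_j-\sigma_j\varepsilon_j)_j:\widetilde S\longrightarrow B[w]^g$$
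is $k[x,y]$-linear. Its kernel $S$ is a graded subring of $\widetilde S$ containing $k[x,y]$.

\begin{lemma}\label{interp}
\begin{enumerate}[{\rm (i)}]
\item The map $(\varepsilon_j,\varepsilon'_j)_j:\widetilde S\to B[w]^{2g}$ is surjective in all degrees at least $2g-1$, and hence so is $\delta$.
\item For $b\in B$, the element $e_b=(bw^{2g-2},0,\ldots,0)$ lies in the image of $\delta$ if and only if $b\in B_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps $\varepsilon_j,\varepsilon'_j$ evaluate forms at $2g$ distinct points of $\PP^1_k$. So (i) is Lagrange interpolation.

In degree $2g-2$, evaluation embeds $k[u,v]_{2g-2}$ in $k^{2g}$ as a hyperplane, say
$$\sum_j(c_j\varepsilon_j+c'_j\varepsilon'_j)=0.$$
Any $2g-1$ of the evaluations are linearly independent, so all the coefficients are nonzero. The symmetric forms of degree $2g-2$ form a space of dimension $g$. They therefore map onto the subspace where $\varepsilon_j=\varepsilon'_j$ for all $j$. Hence $c'_j=-c_j$.

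Tensoring with $B$, we see that $e_b$ is in the image of $\delta$ if and only if there are $f_j,f'_j\in B$ with
$$\sum_jc_j(f_j-f'_j)=0,\qquad f'_1=\sigma_1f_1+b,\qquad f'_j=\sigma_jf_j\ \ (j>1).$$
Eliminating the $f'_j$, this becomes $c_1b=\sum_jc_j(1-\sigma_j)f_j$. Such $f_j$ exist if and only if $b\in B_0$.
\end{proof}

The ring $S$ need not be Noetherian, but this does not matter away from $V(x,y)$.

\begin{lemma}\label{fg}
There is a finitely generated graded $k$-subalgebra $T\subseteq S$, containing $x$ and $y$, such that $T_0=k$, $T_x=S_x$ and $T_y=S_y$.
\end{lemma}

\begin{proof}
By Lemma \ref{interp} (i), the ring homomorphism $\widetilde S_x\to B[w,w^{-1}]^{2g}$ is surjective. The ring $S_x$ is the preimage of the subring of tuples $(f_j,\sigma_jf_j)_j$, and $B[w,w^{-1}]^{2g}$ is a finite module over this subring. Hence $\widetilde S_x$ is a finite $S_x$-module. By the Artin--Tate lemma, $S_x$ is a finitely generated $k$-algebra. The same holds for $S_y$.

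Choose finitely many homogeneous generators of $S_x$ and of $S_y$, and write them as fractions whose numerators lie in $S$ and have positive degree. Let $T$ be the $k$-algebra generated by $x$, $y$ and these numerators.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD} (ii)]
The ring $T$ of Lemma \ref{fg} is a domain, since it is contained in $\widetilde S$. It is finitely generated over $k_0$.

Given $h\in\mathrm{SL}_2(\ZZ)\times\mathrm{SL}_2(\ZZ)$, put $b=t^h-t^{\mathbf 1}$. The elements $xe_b$ and $ye_b$ have degree at least $2g-1$. By interpolation we can compute homogeneous $f,f'\in\widetilde S$ with $\delta(f)=xe_b$ and $\delta(f')=ye_b$. Then $z_0=yf-xf'$ lies in $S$, and
$$\frac{z_0}{xy}=\frac fx-\frac{f'}y.$$

We claim that $z_0/(xy)\in S_x+S_y$ if and only if $e_b$ lies in the image of $\delta$. If $e_b=\delta(f'')$, then $f/x-f''\in S_x$ and $f'/y-f''\in S_y$, and their difference is $z_0/(xy)$. Conversely, suppose that $z_0/(xy)=s-s'$ with $s\in S_x$ and $s'\in S_y$. Then
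$$f''=\frac fx-s=\frac{f'}y-s'$$
lies in $\widetilde S_x\cap\widetilde S_y=\widetilde S$, because $x,y$ is a regular sequence on $\widetilde S$. We have $\delta(f'')=e_b$ after inverting $x$. Since $x$ is a nonzerodivisor on $B[w]^g$, it follows that $\delta(f'')=e_b$. This proves the claim.

As $z_0\in T_x$, there is an $n$ such that $z=(xy)^{n-1}z_0$ lies in $T$. An exhaustive search finds such an $n$, together with an expression of $z$ in the generators of $T$. Now Remark \ref{limrem} (ii), Lemma \ref{fg}, the claim, Lemma \ref{interp} (ii) and (\ref{orbit}) give
$$z\in(x^n,y^n)^{\lim}\iff\frac{z_0}{xy}\in S_x+S_y\iff b\in B_0\iff h\in\Gamma.$$
So an algorithm for membership in the ideals $(x^n,y^n)^{\lim}$ would decide membership in $\Gamma$, which is impossible.

Finally, limit closures commute with localization, and a homogeneous ideal of $T$ is contracted from the localization at $T_+$. So the same conclusion holds in that local ring.
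\end{proof}

\begin{remark}
Let $s(n)$ be the least integer $s$ such that
$$(x^n,y^n)^{\lim}=(x^{n+s},y^{n+s}):(xy)^s\quad\text{in }T.$$
Membership in a given ideal of $T$ is decidable. Hence no computable function bounds $s(n)$ from above. For a system of parameters, Theorem \ref{thmD} (i) applied to $\ux^{[n]}$ bounds the corresponding function by a constant multiple of $n$.
\end{remark}

\end{document}
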